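\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{graphicx}
\usepackage{float}
\usepackage{microtype}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\newcommand{\claims}{\mathbf{c}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FS}{\mathrm{FS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Truthful Bankruptcy Rules for\\ Individual and Concave Litigation Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A claimant to an insufficient estate may exaggerate his claim if lying is cheap, and may abandon part of it if proof is expensive.
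Zumer, Segal-Halevi and Sarne recently found the cost rates at which a piecewise smooth bankruptcy rule can prevent both.
Their theorem concerns $N$ claimants with identical linear costs and with claims capped at the estate, and shows that the rule TAL--$1/N$ is optimal.

This paper determines when a truthful rule exists if every claimant has his own cap, possibly infinite, and his own concave cost of proof.
Incentives force a floor under each award.
We prove that truthfulness can be achieved if and only if the estate covers these floors at every profile.
An explicit rule then achieves it at a false-claim rate of $2$, regardless of the number of claimants.
The equivalence fails without concavity.

For linear costs the condition is finite and a false-claim rate of $1$ suffices.
We also find the exact region of true and false rates in two settings: individual rates with claims capped at the estate, and common rates with any common finite cap.
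None of the bounds assumes any regularity of the rule.
Finally, the random arrival rule is optimal for every $N$. This answers the open question of whether TAL--$1/N$ is the only optimal rule.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{bankruptcy problem}, an \emph{estate} $E$ must be shared among $N$ \emph{claimants} who together are owed more than $E$.
If the court does not know what each of them is owed, the allocation rule affects what they choose to claim.
An award that rises quickly with the claim invites exaggeration.
An award that rises slowly may fail to repay the expense of proving a legitimate claim.

\citet{zumer2026} modeled this trade-off with two cost rates: $p^T$ per unit of true claim and $p^F$ per unit of false claim.
Their main theorem says that a piecewise smooth rule can be truthful only if
\begin{equation}\label{eq:old}
p^T\le\tfrac1N\qquad\text{and}\qquad p^F\ge1-\tfrac1N,
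\end{equation}
and that TAL--$1/N$ is truthful throughout this region.
The theorem assumes that costs are linear, that all claimants face the same rates, and that the largest admissible claim is exactly $E$.
However, a bank can document a debt more cheaply than an employee, legal fees often follow a declining scale, and the known bound on a debt may be unrelated to the estate.
Zumer et al.\ list other claim ranges and other cost structures as future work. This leads to the main question:
\begin{quote}
(Q1) \emph{For which ranges of claims, and which individual litigation costs, does a truthful rule exist?}
\end{quote}
They also leave a question open within their own model:
\begin{quote}
(Q2) \emph{For $N\ge3$, is TAL--$1/N$ the only rule that is truthful throughout \eqref{eq:old}?}
\end{quote}

\paragraph{Contribution.}
We give each claimant his own cap, his own cost schedule for true claims, and his own false-claim rate.
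Rules are not assumed to be smooth, continuous or monotone.

\textbf{(Q1): Concave costs.}
A truthful rule must pay each claimant at least a \emph{floor}: the amount that his rivals leave unclaimed, plus the cost of proving the rest of his claim.
Call the schedules \emph{affordable} if the floors never sum to more than the estate.
Affordability is checked one profile at a time, whereas truthfulness links different profiles.
The difficulty is that the surplus above the floors must also be distributed, and a claimant can sometimes enlarge this surplus by under-reporting.

Our main result is that, for concave schedules, affordability is nevertheless sufficient (Theorem~\ref{thm:main}).
An explicit rule is then truthful whenever the false-claim rates are at least $2$.
If marginal costs are at most $1/2$ and no cap exceeds $E$, the condition just says that proving all the maximal claims costs at most $E$ in total (Corollary~\ref{cor:total}).
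Without concavity, affordable schedules may admit no truthful rule at any penalty (Proposition~\ref{prop:nonconcave}).

\textbf{(Q1): Linear costs.}
For linear costs and finite caps, only the corner profiles need to be checked, and a false-claim rate of $1$ suffices (Theorem~\ref{thm:linear}).
When all caps equal $E$, a truthful rule exists exactly when
\[
\sum_i p_i^T\le1,\qquad \sum_i\max\{0,1-p_i^F\}\le1,\qquad p_i^T\le p_i^F\ \text{ for all } i
\]
(Theorem~\ref{thm:individual}).
For common rates and a common cap $M$, it exists exactly when
\[
p^T\le\min\Bigl\{\frac{E}{NM},\ 1-\frac1{\lfloor E/M\rfloor+1}\Bigr\},
\qquad p^F\ge1-\frac1N
\]
(Theorem~\ref{thm:cap}).
Each of these two regions has \eqref{eq:old} as a special case.

\textbf{(Q2): Other optimal rules.}
The answer is negative for every $N\ge3$.
The classical random arrival rule is optimal and differs from TAL--$1/N$, so there is a continuum of optimal rules (Corollary~\ref{cor:ra}).

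\section{Related Work}\label{sec:related}

\subsection{Bankruptcy Rules}

The bankruptcy model and the random arrival rule are due to \citet{oneill1982}.
\citet{aumann1985} analyzed the Talmud rule, and \citet{moreno2006} embedded it in the TAL family.
Priority rules and minimal rights are standard notions; see \citet{thomson2019}.

\subsection{Costly Claims}

The closest work is \citet{zumer2026}, whose model and definition of truthfulness we extend.
Their optimality theorem is Theorem~5.21 of that paper.
Our Lemma~\ref{lem:criterion} is a derivative-free form of their Proposition~4.3.
Their Lemma~4.2 already bounds the sums of the claimants' extremal marginal gains for piecewise smooth rules, so the main new part of Theorem~\ref{thm:individual} is sufficiency.
The proof of Theorem~\ref{thm:cap} builds on their computation of the slopes of TAL rules.

\citet{ashlagi2012} studied estate division when claims can be stated at no cost.
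The survey of \citet{thomson2003} reports earlier work by Landsburg in which misrepresentation is costly.
\citet{ertemel2026} considered claims with two possible values and audits paid for by the authority. There, constrained equal awards needs the fewest audits among the rules that treat equals equally.

\subsection{Related Techniques}

Distributing a surplus without disturbing incentives is also the aim of redistribution mechanisms.
\citet{cavallo2006} bases an agent's rebate on the least surplus over all of that agent's reports.
We use a one-sided version of this idea, in which only higher reports are considered, and we distribute the entire surplus.
The interpolation in Theorem~\ref{thm:linear} is a variant of the multilinear extension of \citet{owen1972}.
If marginal costs are read as tail probabilities, affordability resembles the dual bounds of \citet{embrechts2006} for sums of dependent risks; no result on those bounds is used here.

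\section{Model}\label{sec:model}

\subsection{Claims and Allocation Rules}

Fix an estate $E>0$ and claimants $[N]=\{1,\dots,N\}$, where $N\ge2$.
Claimant $i$ has a publicly known \emph{cap} $M_i\in(0,\infty]$, with $\sum_iM_i>E$.
His entitlement and his report lie in $X_i=[0,M_i]$, read as $[0,\infty)$ if the cap is infinite.
For a profile $\claims\in X=\prod_iX_i$, put
\[
C=\sum_ic_i,\qquad C_{-i}=C-c_i,\qquad L=C-E.
\]
It is a \emph{conflict profile} if $L>0$.
Write $x_+=\max\{x,0\}$, and let $\unit_i$ be the $i$th unit vector.

A \emph{rule} is any map $\phi:X\to\mathbb R^N$ with $0\le\phi_i(\claims)\le c_i$ and $\sum_i\phi_i(\claims)=\min\{E,C\}$.
Thus claims are paid in full when $L\le0$.
The \emph{minimal right} of claimant $i$ is $m_i=(E-C_{-i})_+$.
Whenever $m_i\in X_i$, every rule satisfies
\begin{equation}\label{eq:minimal}
\phi_i(m_i,c_{-i})=m_i,
\end{equation}
since either $m_i=0$ or the claims sum to $E$.

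\subsection{Common Rules}

\begin{itemize}
\item The \emph{priority rule} of an order $\prec$ on $[N]$ awards $\min\{c_i,(E-\sum_{j\prec i}c_j)_+\}$ to $i$.
\item The \emph{random arrival rule} is the average of the $N!$ priority rules.
\item For $\theta\in[0,1]$ and $C>E$, \emph{TAL--$\theta$} awards $\min\{\theta c_i,\alpha\}$ if $E<\theta C$, and $\max\{\theta c_i,c_i-\beta\}$ if $E\ge\theta C$. The parameter $\alpha$ or $\beta$ makes the awards sum to $E$.
\end{itemize}

\subsection{Litigation Costs and Truthfulness}

Proving a true claim of size $x$ costs claimant $i$ the amount $T_i(x)$.
The \emph{schedule} $T_i:X_i\to\mathbb R_+$ satisfies $T_i(0)=0$ and
\[
0\le T_i(y)-T_i(x)\le y-x\qquad(x<y).
\]
The upper bound says that a unit which will be paid in full is worth proving.
A schedule is \emph{linear} if $T_i(x)=p_i^Tx$ with $p_i^T\in[0,1]$.
Each falsely claimed unit costs $p_i^F\ge0$.
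With entitlement $c_i^*$, the utility of claimant $i$ is therefore
\[
U_i(c_i)=\phi_i(c_i,c_{-i})-T_i(\min\{c_i,c_i^*\})-p_i^F(c_i-c_i^*)_+ .
\]

\begin{definition}[Truthfulness]
A rule is \emph{truthful} if, for every $i$ and every conflict profile $(c_i^*,c_{-i})$, the report $c_i^*$ maximizes $U_i$ over $X_i$.
\end{definition}

The setting of \citet{zumer2026} is the case $M_i=E$, $T_i(x)=p^Tx$ and $p_i^F=p^F$.
In that setting, $\OPT_N$ denotes the piecewise smooth rules that are truthful throughout \eqref{eq:old}.

\section{Incentives under Concave Costs}\label{sec:concave}

This section first derives the floors that every truthful rule must pay.
It then constructs a rule that distributes the remainder of the estate, and proves that this rule is truthful.

\subsection{Floors}

\begin{lemma}[Criterion for truthfulness]\label{lem:criterion}
A rule is truthful if and only if, for all $i$, all $c_{-i}$, and all $x,y\in X_i$ with $m_i\le x<y$,
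\begin{equation}\label{eq:criterion}
T_i(y)-T_i(x)\le\phi_i(y,c_{-i})-\phi_i(x,c_{-i})\le p_i^F(y-x).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Necessity.}
The profile $(y,c_{-i})$ is in conflict, and the left inequality says that entitlement $y$ gains nothing by reporting $x$.
If $(x,c_{-i})$ is in conflict, the right inequality says that entitlement $x$ gains nothing by reporting $y$.
Otherwise $\phi_i(x,c_{-i})=x$. For $x'\in(x,y)$ the previous case gives $\phi_i(y,c_{-i})\le x'+p_i^F(y-x')$; now let $x'$ decrease to $x$.

\emph{Sufficiency.}
An entitlement in conflict is at least $m_i$, so \eqref{eq:criterion} rules out profitable reports in $[m_i,\infty)$.
A report $x<m_i$ is paid in full and yields $x-T_i(x)\le m_i-T_i(m_i)$, so it is no better than $m_i$.
\end{proof}

\begin{definition}[Floors and affordability]
At a conflict profile, the \emph{floor} of claimant $i$ and the \emph{surplus} are
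\[
f_i(\claims)=m_i+T_i(c_i)-T_i(m_i),\qquad S(\claims)=E-\sum_if_i(\claims).
\]
The schedules are \emph{affordable} if $S\ge0$ at every conflict profile.
\end{definition}

\begin{lemma}[Necessary conditions]\label{lem:necessary}
Let $\phi$ be truthful.
\begin{enumerate}
\item[(a)] On conflict profiles, $\phi_i-f_i$ is nonnegative and nondecreasing in $c_i$. In particular, the schedules are affordable and $\phi_i\ge f_i\ge T_i(c_i)$.
\item[(b)] $\sum_i(1-p_i^F)_+\le1$.
\item[(c)] If $T_i$ is linear, then $p_i^T\le p_i^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:minimal}, the left inequality of \eqref{eq:criterion}, and $T_i(m_i)\le m_i$.
Next, choose a profile with $0<c_i<M_i$ for all $i$ and $C=E$, and raise the claims slightly, so that $0<L\le\min_ic_i$.
Then $m_i=c_i-L$, and \eqref{eq:criterion} on $[m_i,c_i]$ gives (c).
Together with \eqref{eq:minimal} and $\phi_i\le c_i$, it also gives $c_i-\phi_i\ge(1-p_i^F)_+L$.
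The losses $c_i-\phi_i$ sum to $L$, which proves (b).
\end{proof}

\subsection{Decomposing the Surplus}

In this subsection and in the construction that follows it, the schedules are concave and affordable, and profiles are in conflict.
Put $H_i(x)=x-T_i(x)$ for $x\in X_i$ and $H_i(x)=0$ for $x<0$.
This function is convex, nondecreasing and $1$-Lipschitz.
The \emph{room} between claimant $i$'s floor and his claim is
\begin{equation}\label{eq:room}
v_i=c_i-f_i=H_i(c_i)-H_i(z_i),\qquad\text{where } z_i=E-C_{-i}=c_i-L .
\end{equation}
Thus $0\le v_i\le L$, and $v_i$ is nondecreasing in every claim.
With $V=\sum_iv_i$ and $V_{-i}=V-v_i$, it follows that
\begin{equation}\label{eq:fits}
S=V-L\le V_{-i}.
\end{equation}
In words, any $N-1$ claimants have enough room for the whole surplus.

Define
\[
s_i(\claims)=\inf\{S(t,c_{-i}):t\in X_i,\ t\ge c_i\},\qquad
\rho_i=S-s_i,\qquad
\rho_0=S-\sum_{i\in[N]}\rho_i .
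\]
Affordability gives $0\le\rho_i\le S$ for $i\in[N]$.
The amount $\rho_i$ is the part of the surplus that claimant $i$ could have created by under-reporting.

\begin{lemma}[Parts of the surplus]\label{lem:parts}
For distinct $i,j\in[N]$, both $\rho_i$ and $V_{-i}-\rho_i$ are nondecreasing in $c_j$.
Moreover, $\rho_0\ge0$.
\end{lemma}

\begin{proof}
For $\delta\ge0$ with $c_i+\delta\in X_i$, let $D_i^\delta(\claims)=S(\claims)-S(\claims+\delta\unit_i)$, so that $\rho_i=\sup_\delta D_i^\delta$.
Writing $\Delta=T_i(c_i+\delta)-T_i(c_i)$, equation \eqref{eq:room} gives
\begin{align*}
D_i^\delta(\claims)&=\Delta-\sum_{k\ne i}\bigl[H_k(z_k)-H_k(z_k-\delta)\bigr],\\
V_{-i}(\claims)-D_i^\delta(\claims)&=V_{-i}(\claims+\delta\unit_i)-\Delta .
\end{align*}

\emph{Monotonicity.}
Raising $c_j$ changes neither $\Delta$ nor the range of $\delta$, and weakly lowers every $z_k$.
By convexity each bracket weakly falls, so $D_i^\delta$ is nondecreasing in $c_j$.
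The second expression is nondecreasing in $c_j$ because every room is.
Take the supremum over $\delta$ in the first expression and the infimum in the second.

\emph{The remainder.}
The monotonicity of $D_i^\delta$ says that $S$ is submodular, so the usual telescoping bound applies.
For any admissible $\delta_1,\dots,\delta_N$,
\[
\sum_iD_i^{\delta_i}(\claims)
\le\sum_iD_i^{\delta_i}\Bigl(\claims+\sum_{k<i}\delta_k\unit_k\Bigr)
=S(\claims)-S\Bigl(\claims+\sum_k\delta_k\unit_k\Bigr)\le S(\claims),
\]
where the last step uses affordability.
Taking suprema gives $\sum_{i\in[N]}\rho_i\le S$.
\end{proof}

\subsection{The Floor-and-Surplus Rule}

The rule first pays the floors.
It then divides each $\rho_i$ among the claimants other than $i$, and $\rho_0$ among all claimants, always in proportion to their rooms.

\begin{definition}[Floor-and-surplus rule]
Set $V_{-0}=V$ and $I_j=\{0,1,\dots,N\}\setminus\{j\}$.
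At a conflict profile,
\[
\phi^{\FS}_j=f_j+v_j\sum_{i\in I_j}\frac{\rho_i}{V_{-i}},
\]
where a fraction with denominator zero is read as zero.
At other profiles claims are paid in full.
\end{definition}

The parts $\rho_0,\dots,\rho_N$ are nonnegative and sum to $S$.
By \eqref{eq:fits}, a denominator can vanish only if $S=0$.
Hence all of $S$ is distributed and the awards sum to $E$.
Inequality \eqref{eq:fits} also gives
\begin{equation}\label{eq:weights}
\sum_{i\in I_j}\frac{\rho_i}{V_{-i}}\le1,
\end{equation}
so $0\le f_j\le\phi_j^{\FS}\le c_j$. Thus $\phi^{\FS}$ is a rule.

\begin{theorem}[Existence of a truthful rule]\label{thm:main}
Let the caps be arbitrary and the schedules concave.
Some rule is truthful at some false-claim rates if and only if the schedules are affordable.
In that case, $\phi^{\FS}$ is truthful whenever $p_i^F\ge2$ for all $i$.
\end{theorem}

\begin{proof}
\emph{Necessity.} This is Lemma~\ref{lem:necessary}(a).

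\emph{Sufficiency.}
Fix $j$ and $c_{-j}$, and regard all quantities as functions of $x=c_j\ge m_j$.
Let $\pi=\phi_j^{\FS}-f_j$. At $x=m_j$, which need not be in conflict, set $f_j=m_j$ and $v_j=\pi=0$, in agreement with \eqref{eq:minimal}.
It suffices to prove
\begin{equation}\label{eq:goal}
0\le\pi(y)-\pi(x)\le2\bigl[H_j(y)-H_j(x)\bigr]\qquad(m_j\le x<y).
\end{equation}
Indeed, adding $T_j(y)-T_j(x)$ then yields \eqref{eq:criterion} with $p_j^F=2$.

The room $v_j=H_j(x)-H_j(m_j)$ is continuous and nondecreasing, and $0\le\pi\le v_j$.
So $\pi$ vanishes on the initial interval where $v_j=0$ and is continuous at its right endpoint.
We may therefore work on the interval where $v_j>0$.
There $V_{-i}\ge v_j>0$ for all $i\in I_j$, and
\[
\pi=\sum_{i\in I_j}\rho_iw_i,\qquad\text{where } w_i=\frac{v_j}{V_{-i}}.
\]
A prime denotes the derivative in $x$, and statements about derivatives hold almost everywhere.
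Put $u=H_j'(x)=v_j'$.

\emph{The shares.}
The rooms are Lipschitz, so each $w_i$ is locally Lipschitz.
By convexity and \eqref{eq:room},
\[
u\ge\frac{v_j}{L},\qquad 0\le v_k'=H_k'(z_k)\le\frac{v_k}{L}\le1\quad(k\ne j).
\]
Hence $v_jv_k'\le uv_k$ for every $k\in[N]$, including $k=j$.
Summing over $k\ne i$ gives, for every $i\in I_j$,
\begin{equation}\label{eq:shares}
0\le w_iV_{-i}'\le u,\qquad w_i'=\frac{u-w_iV_{-i}'}{V_{-i}}\ge0 .
\end{equation}

\emph{The parts.}
For $i\in I_j\setminus\{0\}$, Lemma~\ref{lem:parts} shows that $\rho_i$ is Lipschitz and
\begin{equation}\label{eq:rho}
0\le\rho_i'\le V_{-i}' .
\end{equation}
The total $\sum_{i\in I_j}\rho_i=s_j$ is nondecreasing by its definition.
For $t\in[x,y]$ we have $S(t)\ge S(y)-\int_x^y(S')_+$, and therefore $s_j(x)\ge s_j(y)-\int_x^y(S')_+$.
Thus $s_j$ is Lipschitz, and so is $\rho_0$.
Since $S'=V'-1$ and every room has slope in $[0,1]$,
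\begin{equation}\label{eq:s}
0\le s_j'\le(V'-1)_+\le V_{-i}'\qquad(i\in I_j).
\end{equation}

\emph{The marginal gain.}
It follows that $\pi$ is locally Lipschitz, with
\[
\pi'=\underbrace{w_0s_j'}_{A_1}
+\underbrace{\sum_{i\in I_j\setminus\{0\}}(w_i-w_0)\rho_i'}_{A_2}
+\underbrace{\sum_{i\in I_j}\frac{\rho_i}{V_{-i}}\bigl(u-w_iV_{-i}'\bigr)}_{A_3}.
\]
For $i\ne0$ we have $w_i-w_0=w_iv_i/V\ge0$.
So all three terms are nonnegative by \eqref{eq:shares}--\eqref{eq:s}.
By \eqref{eq:rho} and \eqref{eq:shares},
\[
A_2\le\sum_{i\in I_j\setminus\{0\}}\frac{v_i}{V}\,w_iV_{-i}'\le u .
\]
By \eqref{eq:s} and \eqref{eq:shares}, $A_1\le w_iV_{-i}'\le u$ for every $i\in I_j$.
Hence \eqref{eq:weights} gives $A_3\le u-A_1$.
Altogether $0\le\pi'\le2u$, and integration proves \eqref{eq:goal}.
\end{proof}

\paragraph{Remark: nonlinear penalties.}
The necessity proof uses only under-reports, so it holds however false claims are punished.
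Sufficiency holds for any penalty that is at least twice the false part of the claim.

\subsection{A Total-Cost Criterion}

Affordability takes a simple form when no unit costs more than half its value to prove.

\begin{corollary}[Total cost of proof]\label{cor:total}
Let every $T_i$ be concave with slope at most $\frac12$.
Some rule is truthful at some false-claim rates if and only if every $T_i$ is constant on $X_i\cap[E,\infty)$ and
\[
\sum_iT_i(\min\{M_i,E\})\le E .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we must show that the conditions are equivalent to affordability.

\emph{Necessity.}
If $c_i>E$ and all other claims are zero, then $S=T_i(E)-T_i(c_i)$, which gives the first condition.
The second follows from $f_i\ge T_i(c_i)$ at the conflict profile $(\min\{M_i,E\})_{i\in[N]}$.

\emph{Sufficiency.}
At any conflict profile, \eqref{eq:room} gives $v_i\ge\frac12\min\{c_i,L\}$.
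If no claim exceeds $L$, all minimal rights vanish and $\sum_if_i=\sum_iT_i(c_i)\le E$.
If at least two claims exceed $L$, then $V\ge L$.
Suppose that only $c_i$ exceeds $L$, so that $V_{-i}\ge C_{-i}/2$.
If $c_i\le E$, then $C_{-i}\ge L$ and $v_i\ge L/2$.
If $c_i>E$, the first condition gives $v_i\ge c_i-E+C_{-i}/2$.
In both cases $V\ge L$, that is, $S\ge0$.
\end{proof}

For example, take ten claimants with caps $E$. Suppose that proof costs $2/5$ per unit up to $E/10$, and $1/15$ per unit thereafter.
Then $T_i(E)=E/10$, so a truthful rule exists, although the initial rate is four times the bound in \eqref{eq:old}.

\subsection{The Role of Concavity}

\begin{proposition}[Concavity cannot be dropped]\label{prop:nonconcave}
There are three claimants with a common cap and a common affordable schedule for whom no rule is truthful, whatever the false-claim rates.
\end{proposition}

Appendix~\ref{app:nonconcave} contains the construction.

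\section{Linear Costs}\label{sec:linear}

From now on all schedules are linear, so the rooms are $v_i=(1-p_i^T)\min\{c_i,L\}$.
This section first sharpens Theorem~\ref{thm:main} for arbitrary finite caps.
It then determines the exact false-claim rates in two settings.

\subsection{Arbitrary Caps}

\begin{theorem}[A finite criterion]\label{thm:linear}
Let the caps be finite, and put $L_A=\sum_{i\in A}M_i-E$ for $A\subseteq[N]$.
Some rule is truthful at some false-claim rates if and only if
\begin{equation}\label{eq:corners}
\sum_{i\in A}(1-p_i^T)\min\{M_i,L_A\}\ge L_A\qquad\text{whenever } L_A>0 .
\end{equation}
In that case, some rule is truthful whenever $p_i^F\ge1$ for all $i$.
\end{theorem}

\begin{proof}
\emph{Necessity.}
Condition \eqref{eq:corners} says that $S\ge0$ when the members of $A$ claim their caps and the others claim zero.

\emph{Sufficiency.}
Put $u_j=1-p_j^T$, and let $Y_k$ be the set of profiles with $c_i\in\{0,M_i\}$ for all $i>k$.
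By induction on $k$, we construct losses $\ell:Y_k\to\mathbb R^N$ such that
\begin{enumerate}
\item[(i)] $\sum_j\ell_j=L_+$ and $0\le\ell_j\le u_j\min\{c_j,L_+\}$ for all $j$;
\item[(ii)] for $j\le k$, the loss $\ell_j$ is nondecreasing and $u_j$-Lipschitz in $c_j$.
\end{enumerate}
For $k=N$, the map $\phi=\claims-\ell$ is then a rule that satisfies \eqref{eq:criterion} with $p_j^F=1$.

On $Y_0$, set $\ell=0$ if $L\le0$, and $\ell_j=Lv_j/V$ otherwise. Property (i) follows from \eqref{eq:corners}.
Suppose that $\ell$ is defined on $Y_{k-1}$, and let $\claims\in Y_k$ have $0<c_k<M_k$.
Put $\claims^0=(0,c_{-k})$, $\claims^1=(M_k,c_{-k})$ and $L^1=L+M_k-c_k$, and define
\[
\ell(\claims)=
\begin{cases}
0, & L\le0,\\[1mm]
\dfrac{L}{L^1}\,\ell(\claims^1), & 0\le L\le c_k,\\[3mm]
\dfrac{c_k}{M_k}\,\ell(\claims^1)+\Bigl(1-\dfrac{c_k}{M_k}\Bigr)\ell(\claims^0), & L\ge c_k .
\end{cases}
\]
The formulas agree at $L=0$. They also agree at $L=c_k$, where $L^1=M_k$ and $\ell(\claims^0)=0$.

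\emph{Property (i).}
In the second case the losses sum to $L$ and $\ell_j\le u_jL$.
The bound $\ell_j\le u_jc_j$ is inherited from $\claims^1$ for $j\ne k$, and follows from $L\le c_k$ for $j=k$.
In the third case $L\ge0$ at both $\claims^0$ and $\claims^1$. There (i) consists of linear constraints on $(\claims,\ell)$, which convex combinations preserve.

\emph{Property (ii) for $j=k$.}
Neither $z_k=c_k-L$ nor $L^1$ depends on $c_k$.
If $z_k\le0$, then $\ell_k$ is linear on $[0,M_k]$ with slope $\ell_k(\claims^1)/M_k$.
If $0<z_k<M_k$, it is zero on $[0,z_k]$ and has slope $\ell_k(\claims^1)/L^1$ on $[z_k,M_k]$.
Both slopes lie in $[0,u_k]$ by (i).
If $z_k\ge M_k$, then $\ell_k$ is identically zero.

\emph{Property (ii) for $j<k$.}
As $c_j$ varies, the three cases occupy consecutive intervals.
In the third case the weights are constant, so the property is inherited.
In the second, the derivative in $c_j$ is almost everywhere
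\[
\frac{L}{L^1}\cdot\frac{\partial\ell_j(\claims^1)}{\partial c_j}
+\Bigl(1-\frac{L}{L^1}\Bigr)\frac{\ell_j(\claims^1)}{L^1}.
\]
By the induction hypothesis, this is a convex combination of two numbers in $[0,u_j]$.
\end{proof}

By Lemma~\ref{lem:necessary}(b), no constant smaller than $1$ works for all $N$.

\subsection{Individual Rates and Priority Rules}

\begin{theorem}[Truthful region for individual rates]\label{thm:individual}
Let $M_i=E$ for all $i$. A truthful rule exists if and only if
\[
\sum_ip_i^T\le1,\qquad\sum_i(1-p_i^F)_+\le1,\qquad p_i^T\le p_i^F\ \text{ for all } i .
\]
In that case, some weighted average of priority rules is truthful.
\end{theorem}

\begin{proof}
\emph{Necessity.}
Apply Lemma~\ref{lem:necessary}, using the profile $(E,\dots,E)$ in part (a).

\emph{Sufficiency.}
Under a priority rule, each award is continuous and piecewise linear in the claimant's own claim, with slopes $0$ and $1$.
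The first claimant is paid in full because his claim is at most $E$, so his slope is always $1$.
The last claimant receives $\min\{c_i,m_i\}$, so his slope is $0$ for $c_i>m_i$.
Hence, if the priority rules are averaged according to a distribution over orders, then for $c_i>m_i$ the slopes of $\phi_i$ lie in
\begin{equation}\label{eq:priority}
\bigl[\Pr(i\text{ is first}),\ 1-\Pr(i\text{ is last})\bigr].
\end{equation}

Consider the complete bipartite graph between the claimants and the two positions ``first'' and ``last''.
Give the edge $(i,\text{first})$ weight $p_i^T$, and the edge $(i,\text{last})$ weight $(1-p_i^F)_+$.
By the hypotheses, the total weight at each vertex is at most $1$.
In a bipartite graph, every nonnegative weighting with this property is a convex combination of incidence vectors of matchings \citep[Chapter~18]{schrijver2003}.
Extend each matching to an order that puts the matched claimants in their positions.
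The resulting distribution has $\Pr(i\text{ is first})\ge p_i^T$ and $\Pr(i\text{ is last})\ge1-p_i^F$.
So the interval \eqref{eq:priority} lies in $[p_i^T,p_i^F]$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{corollary}[Optimality of the random arrival rule]\label{cor:ra}
The random arrival rule belongs to $\OPT_N$ for every $N\ge2$.
For $N\ge3$ it differs from TAL--$1/N$, and $\OPT_N$ contains a continuum of anonymous rules.
\end{corollary}

\begin{proof}
The rule is continuous and piecewise linear, and for a uniformly random order the interval \eqref{eq:priority} is $[\frac1N,1-\frac1N]$.
So it belongs to $\OPT_N$.

For $N\ge3$, take $\claims=(E,E/2,E/2,0,\dots,0)$.
A priority rule gives claimant $2$ the amount $E/2$ if he precedes claimant $1$, and nothing otherwise. His random arrival award is thus $E/4$.
Under TAL--$1/N$ we have $\beta=E/3$, and his award is $E/6$.
Finally, TAL--$1/N$ is in $\OPT_N$ \citep[Theorem~5.21]{zumer2026}, and convex combinations of the two rules preserve \eqref{eq:criterion}.
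\end{proof}

\subsection{A Common Cap and the TAL Family}

\begin{theorem}[Truthful region for a common cap]\label{thm:cap}
Let all claimants have the rates $(p^T,p^F)$ and the cap $M\in(E/N,\infty)$. Put
\[
k=\lfloor E/M\rfloor+1,\qquad \theta=\min\Bigl\{\frac{E}{NM},\,1-\frac1k\Bigr\}.
\]
A truthful rule exists if and only if $p^T\le\theta$ and $p^F\ge1-\frac1N$.
The rule TAL--$\theta$ is truthful throughout this region.
\end{theorem}

\begin{proof}
The number $k$ is the least integer with $kM>E$, so $k\le N$ and $\theta\le1-\frac1N$.

\emph{Necessity.}
Lemma~\ref{lem:necessary}(b) gives $p^F\ge1-\frac1N$, and part (a) at $(M,\dots,M)$ gives $Np^TM\le E$.
If $k$ claimants claim $M$ and the rest claim zero, affordability gives $0<L\le V\le k(1-p^T)L$. Hence $p^T\le1-\frac1k$.

\emph{Sufficiency.}
Every profile has $\theta C\le E$. So for $C\ge E$ the awards of TAL--$\theta$ are $\max\{\theta c_j,c_j-\beta\}$, where $\beta$ is the least solution of $\sum_j((1-\theta)c_j-\beta)_+=E-\theta C$. Explicitly,
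\[
\beta=\max_{\emptyset\ne A\subseteq[N]}\frac{(1-\theta)\sum_{j\in A}c_j+\theta C-E}{|A|}\ \ge\ \frac LN .
\]
Fix $i$ and $c_{-i}$ with $m_i<M$. The awards are continuous and piecewise linear in $c_i\in[m_i,M]$.
After finitely many points are removed, this range splits into open intervals on which $K=\{j:(1-\theta)c_j>\beta\}$ is constant.
By Lemma~\ref{lem:criterion}, it suffices to show that on each of them the slope of $\phi_i$ lies in $[\theta,1-\frac1N]$.

If $i\notin K$, the slope is $\theta$.
If $i\in K$, the identity
\[
E=\sum_{j\in K}(c_j-\beta)+\theta\sum_{j\notin K}c_j
\]
shows that it is $1-1/|K|$.
In this case, write $\beta=(1-\theta)\lambda M$, where $0<\lambda<1$.
Since $c_i<M$, and $c_j\le\lambda M$ for $j\notin K$, the identity gives
\begin{align*}
E&<|K|\bigl(M-(1-\theta)\lambda M\bigr)+(N-|K|)\theta\lambda M\\
&=(1-\lambda)|K|M+\lambda N\theta M\ \le\ (1-\lambda)|K|M+\lambda E .
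\end{align*}
Thus $|K|M>E$, so $|K|\ge k$ and $\theta\le1-\frac1k\le1-\frac1{|K|}\le1-\frac1N$.
\end{proof}

At $M=E$ this recovers the optimality of TAL--$1/N$, now among all rules.
For any $M>E$ it gives $\theta=0$, so no positive linear cost of proof is compatible with truthfulness.
Smaller caps select other members of the family. For instance, the Talmud rule TAL--$1/2$ is optimal when $N=3$ and $E/2<M\le2E/3$.

\section{Conclusion and Future Work}\label{sec:conclusion}

With concave costs of proof and sufficient penalties, truthfulness fails only when the estate cannot pay the floors at some profile.
Table~\ref{tab:summary} collects the conditions.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lllll}
\hline
Costs & Caps & Exact true-cost condition & False-claim rates & Rule\\
\hline
individual, concave & arbitrary & affordability & $2$ suffices & floor-and-surplus\\
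individual, linear & finite & \eqref{eq:corners} & $1$ suffices & interpolation\\
individual, linear & $E$ & $\sum_ip_i^T\le1$ & exact region & average of priority rules\\
common, linear & $M$ & $p^T\le\theta$ & exactly $p^F\ge1-\frac1N$ & TAL--$\theta$\\
\hline
\end{tabular}}
\caption{Existence of truthful rules (Theorems~\ref{thm:main}, \ref{thm:linear}, \ref{thm:individual} and~\ref{thm:cap}).}
\label{tab:summary}
\end{table}

Two questions about the false-claim rates remain open.
The first is the smallest rate that works for all affordable concave schedules.
It lies between $1$ and $2$ by Lemma~\ref{lem:necessary}(b) and Theorem~\ref{thm:main}, and we do not know whether it equals $1$.

The second is the exact region of individual false-claim rates when the caps are below $E$.
There the conditions of Lemma~\ref{lem:necessary} are not sufficient.
Take $N=3$, $E=3$, caps $2$, true-claim rates $\frac12$, and false-claim rates $(\frac12,\frac12,1)$.
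The schedules are affordable by Theorem~\ref{thm:cap}, and conditions (b) and (c) hold.
At $(2,2,x)$ with $1\le x\le2$, however, \eqref{eq:criterion} forces the first two awards to equal $1$.
The third award is then constant in $x$, which contradicts \eqref{eq:criterion}.

\appendix
\section{Affordable Costs without a Truthful Rule}\label{app:nonconcave}

\begin{proof}[Proof of Proposition~\ref{prop:nonconcave}]
Let $N=3$, $E=36$ and $M_i=18$. Put $J=[0,4]\cup[14,15]$ and
\[
T_i(x)=x-\frac{x^2+30\,|J\cap[0,x]|}{65},
\]
where $|\cdot|$ denotes length. The slope of $T_i$ lies in $[\frac5{65},1]$, so this is a schedule.

At a conflict profile, put $d=54-C\in[0,18)$.
Then $L=18-d$, $m_i=36-C_{-i}=c_i-L$, and $\sum_im_i=2d$.
Hence $\sum_i(c_i^2-m_i^2)=L(54+d)$, and $S=\sum_i(c_i-f_i)-L$ gives
\begin{equation}\label{eq:example}
65\,S=30B-(18-d)(11-d),\qquad\text{where } B=\sum_i|J\cap[m_i,c_i]| .
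\end{equation}

\emph{Affordability.}
For $d\ge11$, \eqref{eq:example} gives $S\ge0$.
For $d\le11$, we have $m_i\le11$ and $c_i\ge7$, so
\[
B=\sum_i(4-m_i)_++\sum_i\min\{1,(c_i-14)_+\}.
\]
The first sum is at least $(12-2d)_+$.
The numbers $c_i-14$ add up to $12-d\ge1$, so the second sum is at least $1$.
If $d\le8$, the largest of these numbers lies in $[1,4]$ and the other two add up to at least $8-d$. The second sum is then at least $1+\min\{1,8-d\}$.

Thus $30B$ is at least the piecewise linear function of $d$ that interpolates the middle row below.
\[
\begin{array}{l|ccccc}
d & 0 & 6 & 7 & 8 & 11\\ \hline
\text{lower bound on } 30B & 420 & 60 & 60 & 30 & 30\\
(18-d)(11-d) & 198 & 60 & 44 & 30 & 0
\end{array}
\]
The function in the last row is convex, so it stays below this bound between the listed points as well. Therefore $S\ge0$.

\emph{Impossibility.}
At $(18,14,14)$ we have $d=8$ and $B=1$, so $S=0$ and a truthful rule pays exactly the floors.
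By Lemma~\ref{lem:necessary}(a), claimant $1$ then receives exactly his floor at $(14,14,14)$ too.
The profiles $(14,18,14)$ and $(14,14,18)$ give the same conclusion for claimants $2$ and $3$.
But at $(14,14,14)$ we have $d=12$ and $B=0$, so $S=6/65$.
The awards there sum to less than $E$, a contradiction.
\end{proof}

\end{document}
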